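# Short Proofs of Lower Bounds for Strategic Facility Location in Euclidean Spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

In strategic facility location, $n$ agents report points of $\mathbb R^d$ and a randomized mechanism opens one facility. The mechanism must be truthful and should keep the expected largest agent-facility distance small. Nguyễn, Perotin and Simon proved that the approximation ratio is at least $2-O(\frac{\log d}{d}+n^{-1/d})$, and at least $1.6054-O(1/n)$ in the plane.

We give a short self-contained proof of this theorem. Earlier proofs establish an approximate Pythagorean theorem and propagate it with Jensen's inequality. We replace both steps by an inequality that is linear in the distances and follows from one application of Cauchy–Schwarz. We also shorten their proof that $\sqrt2$ is optimal for two agents, and remove its invariance assumption.

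## 1 Introduction

Facility location is the standard test case for approximate mechanism design without payments [8]. Agents report their positions, a public rule places a facility, and each agent wants the facility close to its true position. The rule is *truthful* if no agent can reduce its expected distance by lying.

We consider the *egalitarian cost*, which is the expected distance from the facility to the farthest agent. Opening the facility at a fixed agent's report is truthful and gives a 2-approximation. On the line, randomization lowers the ratio to $3/2$. The main theorem of Nguyễn, Perotin and Simon [6] shows that the benefit of randomization vanishes in high dimension. This paper gives a simpler proof of that theorem.

### 1.1 Summary of contributions

We prove both parts of [6, Theorem 2] in the following form.

**Theorem 1.** *Let $d\ge2$. The approximation ratio of every truthful randomized mechanism for $n$ agents in $\mathbb R^d$ is at least*
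$$2-\frac{10\log_2 d}{d}-\frac{2}{n^{1/d}}.$$
*For $d=2$, it is at least $1.6054-O(1/n^2)$.*

The first part follows from a statement with a single parameter, see Section 2.2.

**Theorem 2.** *Let $k\ge2$ be an integer, $d\ge 2k$ and $n\ge(2k)^k$. Every truthful mechanism for $n$ agents in $\mathbb R^d$ has a profile on which the expected distance of some agent is at least $2-\frac{10}{k+4}$ times the optimal cost. This holds even if the facility may use additional dimensions.*

The proof repeatedly splits a group of colocated agents. After round $t$, we track $\sqrt t$ times the expected distance from the facility to the group. Cauchy–Schwarz shows that this quantity gains at least $1-1/k$ per round, and we add up the gains. We need no expansion of square roots, no Jensen inequality and no covering of a sphere.

Independently of the above, we give a short proof of [6, Theorem 1], see Section 3. Its lower bound was proved there for mechanisms invariant under translations, rotations and scalings. We make no such assumption.

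**Theorem 3.** *The best ratio of a truthful mechanism is $\sqrt2$ for two agents in the plane. It is also $\sqrt 2$ for $n\ge2$ agents on a line with the facility in the plane, and there a deterministic mechanism attains it.*

### 1.2 Closest works

The proof in [6] splits groups along orthogonal simplices of growing size. It uses a tight-frame identity, a second-order estimate of the square root, Jensen's inequality, and a final covering of a sphere by agents.

Hastings and Ivkov [5] prove the stronger bound $2-e^{-\Theta(\sqrt d)}-O(n^{-2/(d-1)})$, which we do not recover. Their proof needs a longer pointwise estimate, Jensen's inequality and a net of the sphere. As a warm-up, they outline a proof of $2-O(1/\sqrt d)$ that uses unit steps along signed coordinate directions and a ball centered at the midpoint of the walk. They remark that reusing directions improves this to $2-O(1/d)$. Barak and Talgam-Cohen [2] independently prove $2-O(1/\sqrt d)$ with a similar walk on simplices, also for the largest expected distance.

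The construction in Section 2.2 is that of the outline in [5], with the suggested reuse of directions. Our contribution is its analysis. The outline states a square-root inequality without proof and iterates it through Jensen's inequality. Lemma 7 replaces both steps, and gives a complete proof at the strength of [6].

The planar profiles in Section 2.1 are those of [2, 6]. The proof in [6] cites a theorem of Nikolov and Rafailov [7], and we prove the required inequality directly. The mechanisms in Section 3 come from [4, 6]. For agents on a line, Gomes et al. [4] prove the matching lower bound for deterministic mechanisms.

### 1.3 Related work

Procaccia and Tennenholtz [8] settled the problem on the line. Alon et al. [1] proved a lower bound of $2-o(1)$ on trees, also by recursively splitting groups of agents. In $\mathbb R^d$, the Centroid mechanism achieves $2-1/n$ [9]. Gomes et al. [4] obtained the lower bound $1+\sqrt{d/(2d+2)}$ for large $n$ by spreading a group over a sphere.

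### 1.4 Preliminaries

A *profile* $I=(x_1,\dots,x_n)$ lists the positions of $n\ge2$ agents. A mechanism $\mathcal M$ returns a random point $\mathcal M(I)$ in a Euclidean space containing the agents' space. Unless stated otherwise, the two spaces are equal. We write
$$\rho(I,p)=\mathbb E\,\|\mathcal M(I)-p\|.$$
The mechanism is *truthful* if $\rho(I,x_i)\le\rho(I',x_i)$ whenever $I'$ differs from $I$ only in the position of agent $i$.

Its cost is $\mathbb E\max_i\|\mathcal M(I)-x_i\|$, which is at least $\rho(I,x_i)$ for every $i$. The optimal cost $\mathit{OPT}(I)$ is the radius of the smallest ball containing the agents. The *approximation ratio* is the least $\alpha$ such that the cost never exceeds $\alpha\cdot\mathit{OPT}(I)$. In lower bounds we may assume that it is finite, so all expectations are finite.

We use truthfulness only through the following standard fact, see [4, Lemma 3.3].

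**Lemma 4.** *If $\mathcal M$ is truthful and $I'$ is obtained from $I$ by moving agents located at $p$ to arbitrary positions, then $\rho(I',p)\ge\rho(I,p)$.*

*Proof.* Move the agents one at a time. Each move is a possible lie of an agent located at $p$, so it cannot decrease the expected distance to $p$. ∎

## 2 Lower bounds for randomized truthful mechanisms in $\mathbb R^d$

Both parts of Theorem 1 are proved in the same way. We spread a group around its position $p$, which by Lemma 4 keeps the facility away from $p$. A linear inequality then shows that the facility is even farther from one of the new positions. The two subsections can be read independently.

### 2.1 A lower bound in the plane

We identify the plane with $\mathbb C$ and begin with the inequality for an equilateral triangle. The intermediate bound $p+2q$ below is the case of [7] used in [6]. Our proof is a small instance of the interpolation method for energy bounds, see [3].

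**Lemma 5.** *The distances $\ell_1,\ell_2,\ell_3$ from any $z\in\mathbb C$ to the cube roots of unity satisfy*
$$\ell_1+\ell_2+\ell_3\ \ge\ \frac12+\sqrt7+\Big(\frac4{\sqrt7}-1\Big)\Big(|z|-\frac12\Big).$$

*Proof.* Let $r=|z|$, $p=|1-r|$ and $q=\sqrt{1+r+r^2}$. Then $\ell_j\ge p$ and $\ell_j^2-q^2=-r(1+2\cos\theta_j)$ for three equally spaced angles $\theta_j$. Since $\sum_j\cos\theta_j=0$ and $\sum_j\cos^2\theta_j=3/2$,
$$\sum_j(\ell_j^2-q^2)=-3r=p^2-q^2,\qquad \sum_j(\ell_j^2-q^2)^2=9r^2=(p^2-q^2)^2 .$$
As $\ell_j+q\ge p+q$, the second identity gives $\sum_j(\ell_j-q)^2\le(p-q)^2$. Subtracting this from the first gives $2q\sum_j(\ell_j-q)\ge2q(p-q)$, that is, $\sum_j\ell_j\ge p+2q$.

Finally, $p\ge1-r$. Cauchy–Schwarz applied to $(r+\frac12,\frac{\sqrt3}2)$ and $(1,\frac{\sqrt3}2)$ gives $2q\ge(4r+5)/\sqrt7$. Adding these two bounds proves the lemma. ∎

The next statement implies the second part of Theorem 1, because $\frac{1+2\sqrt7}{6\sqrt3}>0.6054$ and $\cos(\pi/m)=1-O(1/n^2)$.

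**Theorem 6.** *Let $n\ge12$ and $m=\lfloor n/4\rfloor$. Every truthful mechanism in $\mathbb R^2$ has ratio at least $\frac{1+2\sqrt7}{6\sqrt3}+\cos\frac\pi m$.*

*Proof.* In the profile $I_0$, divide the agents between two points at distance 1, with at least $2m$ on each. One of these points has expected distance at least $1/2$ from the facility. Choose coordinates so that it is $0$ and the other point is $1$.

Form $I_1$ by moving the agents at $0$ to the two non-real cube roots of unity, at least $m$ to each. Lemma 4 gives $\rho(I_1,0)\ge1/2$. Since $4/\sqrt7>1$, taking expectations in Lemma 5 shows that some cube root $v$ satisfies
$$\rho(I_1,v)\ge\frac13\Big(\frac12+\sqrt7\Big)=\frac{1+2\sqrt7}6 .$$

Form $I_2$ by moving the agents at $v$ so that they occupy all vertices of a regular $m$-gon with center $v$ and radius $\sqrt3$. Every agent is now at distance $\sqrt3$ from $v$, so $\mathit{OPT}(I_2)\le\sqrt3$.

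Given a facility $F$, write $v-F=\|v-F\|u$ with $u$ a unit vector. Some vertex $x$ of the polygon makes $x-v$ form an angle at most $\pi/m$ with $u$, and then
$$\|x-F\|\ge\langle x-F,u\rangle\ge\|v-F\|+\sqrt3\cos(\pi/m).$$
By Lemma 4, the cost on $I_2$ is therefore at least $\rho(I_1,v)+\sqrt3\cos(\pi/m)$. Dividing by $\sqrt3$ concludes. ∎

### 2.2 A lower bound tending to 2 in high dimension

The following lemma is the only estimate on distances to the facility that we need.

**Lemma 7.** *Let $W$ consist of $k$ orthonormal vectors and their opposites. For every vector $y$ and every $t\ge0$,*
$$\sqrt{t+1}\cdot\frac1{2k}\sum_{w\in W}\|y+w\|\ \ge\ \sqrt t\,\|y\|+1-\frac1k .$$

*Proof.* Write $y=\|y\|u$ with $u$ a unit vector. For $w\in W$, let $s=\langle u,w\rangle$. The vector $z=\sqrt t\,u+(w-su)$ has squared norm $t+1-s^2$, so Cauchy–Schwarz gives
$$\sqrt{t+1}\,\|y+w\|\ \ge\ \langle y+w,z\rangle\ =\ \sqrt t\,\|y\|+\sqrt t\,s+1-s^2 .$$
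Over $w\in W$, the average of $s$ is $0$ and the average of $s^2$ is at most $\|u\|^2/k=1/k$. ∎

We now make a group take $k$ orthogonal unit steps. Its expected distance to the facility reaches about $\sqrt k$, while all agents remain in a ball of radius about $\sqrt k/2$.

*Proof of Theorem 2.* For $t=0,\dots,k$, we construct a profile $I_t$ and a point $v_t\in\{-1,0,1\}^d$ with exactly $t$ nonzero coordinates. At least $(2k)^{k-t}$ agents of $I_t$ will be located at $v_t$, and
$$\sqrt t\,\rho(I_t,v_t)\ \ge\ t\Big(1-\frac1k\Big).\tag{1}$$
In $I_0$, all agents are at $v_0=0$.

Given $t<k$, choose $k$ coordinates on which $v_t$ vanishes, which is possible as $d\ge2k$. Let $W$ contain the corresponding vectors $\pm e_j$. Form $I_{t+1}$ by spreading the agents at $v_t$ as evenly as possible over the $2k$ points $v_t+w$, $w\in W$. Let $v_{t+1}$ be one of these points that maximizes $\rho(I_{t+1},\cdot)$.

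Apply Lemma 7 to $y=v_t-\mathcal M(I_{t+1})$, take expectations, and then use Lemma 4:
$$\sqrt{t+1}\,\rho(I_{t+1},v_{t+1})\ \ge\ \sqrt t\,\rho(I_{t+1},v_t)+1-\frac1k\ \ge\ \sqrt t\,\rho(I_t,v_t)+1-\frac1k .$$
This proves (1) for $t+1$.

Each agent of $I_k$ is located at $v_t+w$ for some $t<k$ and some $w=\pm e_j$. The vector $v_t-v_k/2$ has $k$ coordinates equal to $\pm\frac12$, and the others are zero. Hence
$$\|v_t+w-v_k/2\|^2=\frac k4+2\langle v_t-v_k/2,\,w\rangle+1\le\frac k4+2,$$
and $\mathit{OPT}(I_k)\le\frac12\sqrt{k+8}$. Some agent is located at $v_k$, and (1) gives
$$\frac{\rho(I_k,v_k)}{\mathit{OPT}(I_k)}\ \ge\ \frac{2(k-1)}{\sqrt{k(k+8)}}\ \ge\ \frac{2(k-1)}{k+4}\ =\ 2-\frac{10}{k+4}.$$
Lemma 7 holds in any Euclidean space, so additional dimensions for the facility change nothing. ∎

*Proof of the first part of Theorem 1.* If $d<4$ or $n<2^d$, the claimed bound is below 1 and there is nothing to prove. Otherwise, let $k=\lfloor d/\log_2d\rfloor\ge 2$. Then $2k\le d$ and $(2k)^k\le d^k\le2^d\le n$. Theorem 2 applies, and $\frac{10}{k+4}\le\frac{10\log_2d}{d}$. ∎

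## 3 Two agents on the plane

This section proves Theorem 3.

### 3.1 The two mechanisms

For completeness, we first check the mechanisms of [4, 6].

*Two agents in $\mathbb C$.* Output $\frac{x_1+x_2}2\pm i\frac{x_2-x_1}2$, each sign with probability $1/2$. Both outputs are at distance $|x_1-x_2|/\sqrt2$ from both agents, so the ratio is $\sqrt2$. Translate so that one agent is at $0$. If the other is at $x$ and reports $x'$, its expected distance is
$$\frac{|x'-(1-i)x|+|x'-(1+i)x|}{2\sqrt2}\ \ge\ \frac{|x|}{\sqrt2}.$$
The right side is its distance when it reports truthfully.

*Agents on a line.* Let $L$ and $U$ be the smallest and largest reports, and output $(\frac{L+U}2,\frac{U-L}2)$. An agent at $x$ has squared distance $\frac12\big((x-L)^2+(x-U)^2\big)$. Given the other reports, the truth minimizes both terms. For $x\in[L,U]$, this squared distance is at most $\frac12(U-L)^2=2\,\mathit{OPT}^2$.

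### 3.2 Tightness without invariance

As in [6], we combine an infinitesimal outward lie with a pointwise inequality. Instead of assuming invariance, we choose a profile on which one agent is treated almost as badly as possible.

**Lemma 8.** *Let $z$ be a point of a Euclidean space containing the real line, and set $a=\|z\|$, $b=\|z-1\|$ and $D=\max(a,b)$. Let $\theta$ be the angle at $1$ between $0$ and $z$, with $\theta=\pi$ if $z=1$. Then*
$$2(b-\cos\theta)+(b-a)\ \le\ 2D-\frac1D\ \le\ 4D-2\sqrt2 .$$

*Proof.* The second inequality is AM–GM. The first is an equality at $z=1$. For $z\neq1$, the law of cosines turns the left side into $2b-a+(a^2-1)/b$.

If $a\le b$, this is at most $2b-1/b$. If $a\ge b$, subtracting it from $2a-1/a$ leaves $(a-b)\big(2-\frac{a^2-1}{ab}\big)$. This is nonnegative because $1\ge(a-b)^2\ge a^2-2ab$. ∎

*Proof of the lower bound in Theorem 3.* Fix a line and a partition of the agents into two nonempty groups. Consider the profiles that place the groups at two distinct points of the line. Let $\gamma$ be the supremum, over these profiles and both groups, of a group's expected distance to the facility divided by the distance between the groups. It is finite since the approximation ratio is.

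Fix $\delta>0$, and take a profile and a group for which this quotient exceeds $\gamma-\delta$. Choose coordinates so that this group is at $1$ and the other is at $0$. Let $I_s$ be the profile with this group moved to $s>0$, and let $g(s)=\rho(I_s,s)$. Lemma 4 gives
$$g(s)\le\rho(I_t,s)\le g(t)+|s-t|,$$
so $g$ is continuous.

The function $\psi(s)=g(s)/s-\delta\ln s$ satisfies $\psi(1)>\gamma-\delta\ge\psi(e)$. Let $t>1$ be the first point where $\psi(t)=\gamma-\delta$. Set $z=\mathcal M(I_t)/t$, and define $a,b,D,\theta$ as in Lemma 8. Then
$$\mathbb E\,b=g(t)/t\ \ge\ \gamma-\delta\ \ge\ \mathbb E\,a-\delta.\tag{2}$$

For small $\varepsilon>0$, the point $s=(1-\varepsilon)t$ satisfies $\psi(s)\ge\psi(t)$. Hence
$$\mathbb E\|z-(1-\varepsilon)\|=\frac{\rho(I_t,s)}t\ \ge\ \frac{g(s)}t\ \ge\ (1-\varepsilon)\big(\mathbb E\,b+\delta\ln(1-\varepsilon)\big).$$
Subtract $\mathbb E\,b$, divide by $\varepsilon$ and let $\varepsilon\to0$. The quotient $(\|z-(1-\varepsilon)\|-b)/\varepsilon$ lies in $[-1,1]$ and tends to $-\cos\theta$, so dominated convergence gives
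$$\mathbb E(b-\cos\theta)\ge-\delta.\tag{3}$$

Taking expectations in Lemma 8 and using (2) and (3), we get $4\,\mathbb E D-2\sqrt2\ge-3\delta$. On $I_t$, the cost is $t\,\mathbb ED$ and the optimal cost is $t/2$. The ratio is therefore at least $\sqrt2-3\delta/2$, and $\delta$ is arbitrary. ∎
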